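\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}

\begin{document}

\title{Derived subgroups of $M$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is an $M$-group if each of its irreducible characters is induced from a linear character of a subgroup. Examples of Dade and van der Waall show that this property does not pass to arbitrary normal subgroups, but they leave open whether it passes to the derived subgroup. We show that it does not. In fact, the terms of the derived series of an $M$-group which fail to be $M$-groups can occupy any prescribed finite set of positions. The property is also lost on passing to the verbal subgroup of any non-trivial commutator word, and to any proper term of the lower Fitting series.
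\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All groups in this paper are finite, apart from free groups, and all characters are complex. A character is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{$M$-group} if every member of $\Irr(G)$ is monomial. We write $G=G^{(0)}\geq G^{(1)}\geq\cdots$ for the derived series of $G$, and otherwise follow the notation of \cite{IsaacsBook}.

Quotients and direct products of $M$-groups are $M$-groups. The behaviour of subgroups is harder to describe. Dornhoff \cite{Dornhoff} proved that normal Hall subgroups of $M$-groups are $M$-groups. Neither hypothesis can be dropped: this was shown for normal subgroups by Dade \cite{Dade73} and van der Waall \cite{vdW}, and for Hall subgroups by Fukushima \cite{Fukushima}. Normal subgroups of an $M$-group $G$ are known to be $M$-groups if $G$ has a Sylow tower, by Gunter \cite{Gunter}, or has odd order $p^aq^b$, by Loukaki \cite{Loukaki}. General restrictions on their characters were found by Dade \cite{Dade81} and Isaacs \cite{Isaacs81}. For recent work on $M$-groups of odd order, see \cite{Super}.

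The offending subgroup in the examples of Dade and van der Waall is one of several subgroups of index $2$. It fails to be an $M$-group because of a $2$-element which does not lie in the derived subgroup. These examples therefore leave open whether the derived subgroup of an $M$-group is an $M$-group, and we have found no answer to this question in the literature. Our first result answers it negatively, and shows that there is no relation at all between the monomiality of the different terms of the derived series.

\begin{Thm}\label{t:derived}
Let $I$ be a finite set of positive integers. There is an $M$-group $G$ such that, for every $i\geq 1$, the group $G^{(i)}$ is an $M$-group if and only if $i\notin I$. One can take $G$ to be a $\{2,3,7\}$-group.
\end{Thm}

Recall that a \emph{formation} is a non-empty class $\F$ of groups closed under quotients and finite subdirect products. The \emph{residual} $G^{\F}$ is the smallest normal subgroup of $G$ with quotient in $\F$. Let $\A$ be the class of groups having a solvable normal subgroup with abelian Sylow subgroups and with supersolvable quotient.

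\begin{Thm}\label{t:residual}
Let $\F$ be a formation which contains the group of order $2$, and suppose that some group of odd order in $\A$ does not belong to $\F$. Then there is an $M$-group $G$ such that $G^{\F}$ is not an $M$-group.
\end{Thm}

\begin{Cor}\label{c:words}
For each of the following subgroups there is an $M$-group $G$ in which that subgroup is not an $M$-group.
\begin{enumerate}
\item The verbal subgroup $w(G)$, where $w$ is a given non-trivial element of a free group in which every generator has even exponent sum.
\item The smallest normal subgroup with quotient of Fitting height at most $n$, for a given $n\geq1$.
\item The subgroup $O^2(G)$.
\end{enumerate}
\end{Cor}

Both theorems come from one family of groups $G(P,A,K)$. Here $K$ is a group of odd order in $\A$, $P$ is a non-zero finite $\FF_2K$-module, and $A$ is an additive subgroup of $\End_{\FF_2}(P)$ which is stable under conjugation by $K$. The groups are introduced in Definition \ref{d:G}. Within this family, monomiality is a condition of linear algebra.

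\begin{Thm}\label{t:criterion}
The group $G(P,A,K)$ is an $M$-group if and only if for every $p\in P$ there is $\varphi\in A$ with $\varphi(p)=p$.
\end{Thm}

Two ideas in the construction are due to Dade and van der Waall. One is the use of an extraspecial $2$-group on which a dihedral group interchanges two maximal abelian subgroups. The other is the use of a central automorphism to remove the interchanging element from an inertia group. We attach a copy of this configuration to every two-element subset of $P$, and identify the centres so that a single automorphism serves for all copies at once. That automorphism commutes with $K$, whereas the interchanging elements can be made into commutators.

The prime $2$ is essential throughout. Our results do not decide whether normal subgroups of odd order in $M$-groups are $M$-groups.

\medskip
Section \ref{s:background} collects the facts on monomial characters that we need, and Section \ref{s:family} contains the construction. Theorems \ref{t:criterion}, \ref{t:derived} and \ref{t:residual} are proved in Sections \ref{s:criterion}, \ref{s:derived} and \ref{s:residual}, respectively. Section \ref{s:example} describes two small members of the family.

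\section{Background material}\label{s:background}

The results of this section are standard. We include the short proofs.

\begin{Lem}\label{l:A}
Every subgroup of a group in $\A$ is an $M$-group.
\end{Lem}

\begin{proof}
The class $\A$ is closed under subgroups, and its members are $M$-groups by \cite[Theorems 6.22 and 6.23]{IsaacsBook}.
\end{proof}

\begin{Lem}\label{l:clifford}
Let $M$ be an abelian normal subgroup of $G$, let $\nu\in\Irr(M)$ have stabiliser $T$ in $G$, and let $\psi\in\Irr(T)$ lie over $\nu$. Then the irreducible character $\psi^G$ is monomial if and only if $\psi$ is monomial.
\end{Lem}

\begin{proof}
One implication is transitivity of induction. For the other, suppose that $\psi^G=\eta^G$, with $\eta$ a linear character of $H\leq G$. Then $\eta^{HM}$ is irreducible. Its restriction to $M$ is $(\eta_{H\cap M})^M$, which is multiplicity free. After conjugating $(H,\eta)$ we may assume that $\nu$ is a constituent of this restriction. The Clifford correspondent $\xi\in\Irr(HM\cap T)$ of $\eta^{HM}$ over $\nu$ is then linear. Now $\xi^T$ lies over $\nu$ and induces $\psi^G$, so $\xi^T=\psi$.
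\end{proof}

\begin{Lem}\label{l:split}
Let $M$ be an abelian normal subgroup of $G$ and let $\nu\in\Irr(M)$. Suppose that the stabiliser of $\nu$ has the form $M\rtimes H$, where $H$ is an $M$-group. Then every irreducible character of $G$ lying over $\nu$ is monomial.
\end{Lem}

\begin{proof}
Extend $\nu$ to a linear character $\hat\nu$ of $MH$ which is trivial on $H$. By Gallagher's theorem, the irreducible characters of $MH$ over $\nu$ are the products $\hat\nu\beta$ with $\beta\in\Irr(MH/M)$. These are monomial, and the Clifford correspondence gives the result.
\end{proof}

If $E$ is an extraspecial $2$-group, then commutation makes $E/Z(E)$ a symplectic space over $\FF_2$. A subspace is \emph{Lagrangian} if it equals its orthogonal complement.

\begin{Lem}\label{l:lagrangian}
Let $T$ be a finite subgroup of $\GL_n(\CC)$ with an irreducible normal extraspecial $2$-subgroup $E$. If the natural character $\psi$ of $T$ is monomial, then $E/Z(E)$ has a $T$-stable Lagrangian subspace.
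\end{Lem}

\begin{proof}
We have $Z(E)=\{\pm1\}$ and $|E/Z(E)|=n^2$. Write $\psi=\eta^T$, with $\eta$ a linear character of $H\leq T$. Since $\psi_E$ is irreducible, Mackey's formula gives $T=HE$, and so $|E:H\cap E|=n$. As $-1$ is central and $\psi(-1)=-n$, we have $-1\in H$ and $\eta(-1)=-1$. Thus $(H\cap E)'\leq Z(E)\cap\ker\eta=1$. Hence $(H\cap E)/Z(E)$ is totally isotropic of order $n$, and so is Lagrangian. It is stable under $H$ and $E$, and therefore under $T$.
\end{proof}

\section{A family of solvable groups}\label{s:family}

Let $K$ be a group of odd order in $\A$, and let $P$ be a non-zero finite $\FF_2K$-module. Fix an integer $d\geq3$ such that $2^d-1$ is prime to $|K|$. Any odd prime $d>|K|$ will do, since the prime divisors of $2^d-1$ are then congruent to $1$ modulo $d$. If $K$ is a $3$-group, we take $d=3$. The integer $d$ is suppressed from the notation, and is kept fixed when $K$ is replaced by a subgroup.

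Set $U=\FF_{2^d}$, with trace $\Tr\colon U\to\FF_2$. Let $W$ be the space of functions $U\to\CC$. For $u\in U$ and $c\in U^\times$ define operators on $W$ by
\begin{align*}
(x_uf)(v)&=f(v+u), & (y_uf)(v)&=(-1)^{\Tr(uv)}f(v),\\
(m_cf)(v)&=f(c^{-1}v), & (\tau f)(v)&=2^{-d/2}\sum_{u\in U}(-1)^{\Tr(uv)}f(u).
\end{align*}
Direct calculation gives $[x_u,y_v]=(-1)^{\Tr(uv)}$, $\tau^2=1$, and
\begin{equation}\label{e:relations}
m_cx_um_c^{-1}=x_{cu},\qquad m_cy_um_c^{-1}=y_{c^{-1}u},\qquad
\tau x_u\tau=y_u,\qquad \tau m_c\tau=m_c^{-1}.
\end{equation}
Put
\[
U^+=\{x_u\mid u\in U\},\qquad U^-=\{y_u\mid u\in U\},\qquad C_0=\{m_c\mid c\in U^\times\}.
\]
Then $E_0=\langle U^+,U^-\rangle$ is extraspecial of order $2^{1+2d}$ and acts irreducibly on $W$. We form the group
\[
X=E_0\rtimes(C_0\rtimes\langle\tau\rangle),
\]
which also acts on $W$. The $\FF_2C_0$-modules $U^+$ and $U^-$ are simple and non-trivial. They are not isomorphic, because $-1$ is not a power of $2$ modulo $2^d-1$ when $d\geq3$.

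Let $\Gamma=P\rtimes K$ act on $P$ by affine transformations. An \emph{edge} is a two-element subset of $P$, and an \emph{arc} is an ordered pair of distinct elements of $P$. Let $\Omega$ be the set of edges. Each edge $e=\{q,q'\}$ underlies two arcs, and has a \emph{direction} $p(e)=q+q'$. An element of $\Gamma$ \emph{reverses} $e$ if it interchanges $q$ and $q'$. Note that
\begin{equation}\label{e:reverse}
\text{an element $p\in P$ reverses $e$ if and only if $p=p(e)$.}
\end{equation}

Choose one arc on each edge. The action on arcs then embeds $\Gamma$ in $\langle\tau\rangle\wr\Sym(\Omega)$, and we obtain a subgroup
\begin{equation}\label{e:wreath}
E_0^\Omega\rtimes(C\rtimes\Gamma)\ \leq\ X\wr\Sym(\Omega),
\qquad\text{where } C=C_0^\Omega.
\end{equation}
For an arc $a$ on the edge $e$, let $U_a$ be the copy of $U^+$ in coordinate $e$ if $a$ is the chosen arc, and the copy of $U^-$ otherwise. By \eqref{e:relations}, the group $C$ normalises each $U_a$, and $\Gamma$ permutes the subgroups $U_a$ as it permutes the arcs. The $U_a$ are pairwise non-isomorphic simple $\FF_2C$-modules.

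Let $z_e$ be the central involution of $E_0$ in coordinate $e$. The assignment $z_e\mapsto p(e)$ defines a surjective homomorphism
\[
\pi\colon Z(E_0)^\Omega\longrightarrow P.
\]
It is $K$-equivariant, and it is invariant under $P$ since translations preserve directions. Thus $\ker\pi$ is normal in the group on the left of \eqref{e:wreath}. We set
\[
E=E_0^\Omega/\ker\pi,\qquad Z=Z(E_0)^\Omega/\ker\pi,\qquad B=E\rtimes(C\rtimes P).
\]
Then $K$ acts on $B$, the subgroup $Z$ is central in $B$, and $\pi$ yields a $K$-equivariant isomorphism $z\colon P\to Z$. We identify each $U_a$ with its image in $E$, so that $E/Z=\bigoplus_aU_a$. Subgroups $U_a$ and $U_b$ on different edges commute. If $a$ and $b$ are the two arcs on $e$, then commutation is a perfect pairing
\begin{equation}\label{e:pairing}
U_a\times U_b\longrightarrow\langle z(p(e))\rangle .
\end{equation}

Let $\varepsilon\colon B\to P$ be the projection, with kernel $EC$. An endomorphism $\varphi\in\End_{\FF_2}(P)$ acts on $B$ by
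\[
b\longmapsto b\,z\bigl(\varphi(\varepsilon(b))\bigr).
\]
Since $Z$ is central in $B$ and lies in $\ker\varepsilon$, this is an action of the additive group $\End_{\FF_2}(P)$ by automorphisms. Since $\varepsilon$ and $z$ are $K$-equivariant, it extends to an action of $\End_{\FF_2}(P)\rtimes K$, where $K$ acts on endomorphisms by conjugation.

\begin{Def}\label{d:G}
For a $K$-stable additive subgroup $A$ of $\End_{\FF_2}(P)$, we set
\[
G(P,A,K)=B\rtimes(A\rtimes K).
\]
\end{Def}

Write $G=G(P,A,K)$. The subgroup $A$ centralises $EC$, and
\begin{equation}\label{e:conj}
q^{-1}\varphi q=z(\varphi(q))\,\varphi\qquad(q\in P,\ \varphi\in A).
\end{equation}
It follows that $G=(EC\times A)\rtimes\Gamma$, and that $Z\times A$ is an abelian normal subgroup of $G$ which is centralised by $EC\times A$.

\begin{Lem}\label{l:B}
The following hold.
\begin{enumerate}
\item $[C,P]=C$ and $[E,C]=E$. In particular $B'=EC$.
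\item The group $C\Gamma$ belongs to $\A$.
\item The group $EC$ is an $M$-group.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{e:reverse} and \eqref{e:relations}, the element $p(e)$ inverts the copy of $C_0$ in coordinate $e$. As $|C_0|$ is odd, this gives $[C,P]=C$. Also $[U_a,C]=U_a$ for each arc $a$, and these subgroups generate $E$. Since $B/EC$ is abelian, (1) follows.

Let $K_1$ be a solvable normal subgroup of $K$ with abelian Sylow subgroups and supersolvable quotient. The orders of $C$, $P$ and $K_1$ are pairwise coprime, so the solvable normal subgroup $CPK_1$ of $C\Gamma$ has abelian Sylow subgroups. This proves (2).

For (3), let $M$ be generated by $Z$ and the $U_a$ with $a$ a chosen arc, and let $R$ be generated by the remaining $U_a$. Then $M$ is abelian, $EC=M\rtimes RC$, and $RC\in\A$. Now apply Lemmas \ref{l:A} and \ref{l:split}.
\end{proof}

\section{Proof of Theorem \ref{t:criterion}}\label{s:criterion}

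We keep the notation of Section \ref{s:family}. For $\lambda\in\Irr(Z)$ set
\begin{align*}
\Omega_\lambda&=\{e\in\Omega\mid \lambda(z(p(e)))=-1\},\\
P_\lambda&=\{q\in P\mid \lambda(z(\varphi(q)))=1\text{ for all }\varphi\in A\}.
\end{align*}

\begin{Lem}\label{l:stab}
Let $\lambda\in\Irr(Z)$ and $\mu\in\Irr(A)$. The stabiliser of $\lambda\times\mu$ in $G$ has the form $(EC\times A)\rtimes H$, where $H\leq\Gamma$ stabilises $\Omega_\lambda$ and $H\cap P=P_\lambda$.
\end{Lem}

\begin{proof}
The stabiliser contains $EC\times A$, and so has the stated form. The group $H$ fixes $\lambda$, hence stabilises $\Omega_\lambda$. Finally $P$ centralises $Z$, so the last assertion follows from \eqref{e:conj}.
\end{proof}

\begin{Prop}\label{p:if}
Suppose that for every $p\in P$ there is $\varphi\in A$ with $\varphi(p)=p$. Then $G$ is an $M$-group.
\end{Prop}

\begin{proof}
Let $\lambda\times\mu\in\Irr(Z\times A)$, with stabiliser $T=(EC\times A)\rtimes H$ as in Lemma \ref{l:stab}. By the Clifford correspondence, it suffices to show that all irreducible characters of $T$ lying over $\lambda$ are monomial.

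We claim that no element of $H$ reverses an edge $e\in\Omega_\lambda$. Suppose that $h\in H$ does. As $|K|$ is odd, $h^{|K|}$ also reverses $e$, and it lies in $H\cap P=P_\lambda$. By \eqref{e:reverse} we obtain $p(e)\in P_\lambda$. Choosing $\varphi\in A$ which fixes $p(e)$, we find that $\lambda(z(p(e)))=1$. This contradicts $e\in\Omega_\lambda$, and proves the claim.

By the claim, the two arcs on an edge in $\Omega_\lambda$ lie in different $H$-orbits. So the arcs on edges in $\Omega_\lambda$ can be divided into two $H$-stable sets $\Lambda^+$ and $\Lambda^-$, each containing exactly one arc on each such edge. Let $\Lambda^0$ be the set of all remaining arcs.

We now work in $\overline T=T/\ker\lambda$, where $\ker\lambda\leq Z$. Let $M$ be the subgroup generated by the images of $Z$, of $A$, and of the $U_a$ with $a\in\Lambda^+\cup\Lambda^0$. It is abelian by \eqref{e:pairing}. It is normal because $E'\leq Z$, because $ZA$ is normal, and because $\Lambda^+\cup\Lambda^0$ is $H$-stable. Let $R^+$ and $R^-$ be the images of the products of the $U_a$ over $\Lambda^+$ and $\Lambda^-$, respectively. Then
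\[
\overline T=M\rtimes(R^-\rtimes CH).
\]

Let $\mathcal S$ be the set of characters in $\Irr(M)$ which lie over $\lambda$ and are trivial on $R^+$. This set is stable under $CH$. By \eqref{e:pairing}, the map $(r,r')\mapsto\lambda([r,r'])$ is a perfect pairing between $R^+$ and $R^-$. Hence each member of $\Irr(M)$ lying over $\lambda$ is moved into $\mathcal S$ by exactly one element of $R^-$.

Thus every irreducible character of $\overline T$ over $\lambda$ lies over some $\nu\in\mathcal S$. Moreover, the stabiliser of $\nu$ is contained in $M\rtimes CH$, and so equals $M\rtimes(CH)_\nu$. The group $(CH)_\nu$ is an $M$-group by Lemmas \ref{l:B}(2) and \ref{l:A}. The result follows from Lemma \ref{l:split}.
\end{proof}

\begin{Prop}\label{p:onlyif}
Suppose that some $p\in P$ is fixed by no element of $A$. Then $G$ is not an $M$-group.
\end{Prop}

\begin{proof}
The subspace $Ap=\{\varphi(p)\mid\varphi\in A\}$ does not contain $p$. Choose $\lambda\in\Irr(Z)$ which is trivial on $z(Ap)$ and satisfies $\lambda(z(p))=-1$. Then
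\[
p\in P_\lambda\qquad\text{and}\qquad\{0,p\}\in\Omega_\lambda .
\]
Let $T=(EC\times A)\rtimes H$ be the stabiliser of $\lambda\times1_A$. By Lemma \ref{l:stab}, the group $H$ contains $p$ and stabilises $\Omega_\lambda$.

Forgetting the coordinates outside $\Omega_\lambda$ in \eqref{e:wreath} gives a homomorphism
\[
E_0^\Omega\rtimes CH\longrightarrow X\wr\Sym(\Omega_\lambda),
\]
and the group on the right acts on $\bigotimes_{e\in\Omega_\lambda}W$. For every $e\in\Omega$, the element $z_e$ acts as the scalar $\lambda(z(p(e)))$. Therefore $\ker\pi$ acts trivially, and we obtain a representation $\rho$ of $ECH$ in which $Z$ acts through $\lambda$.

The kernel $(\ker\lambda)\times A$ of $\lambda\times1_A$ is normal in $T$. It supplements $ECH$ and meets it in $\ker\lambda$. So $\rho$ extends to a representation of $T$ which is trivial on $A$. Let $\psi$ be its character. The group $\rho(E)$ is a central product of $|\Omega_\lambda|$ copies of $E_0$, and so is extraspecial and irreducible. In particular $\psi$ is an irreducible character of $T$ lying over $\lambda\times1_A$.

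Suppose that $\psi^G$ is monomial. By Lemma \ref{l:clifford}, so is $\psi$. By Lemma \ref{l:lagrangian}, applied to $\rho(T)$, there is a $T$-stable Lagrangian subspace $L$ of
\[
\rho(E)/\{\pm1\}=\bigoplus_aU_a,
\]
where $a$ runs over the arcs on edges in $\Omega_\lambda$. The summands are pairwise non-isomorphic simple $\FF_2C$-modules, so $L$ is the sum of some of them. Being Lagrangian, $L$ contains exactly one of the two summands on each edge. But $p\in H$ interchanges the two summands on $\{0,p\}$. This contradiction shows that the irreducible character $\psi^G$ is not monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Combine Propositions \ref{p:if} and \ref{p:onlyif}.
\end{proof}

\section{Proof of Theorem \ref{t:derived}}\label{s:derived}

Fix $n\geq1$, and let $K$ have the smallest order among $3$-groups of derived length $n$. The group $K^{(n-1)}$ has a subgroup of index $3$ which is normal in $K$, and this subgroup is trivial by minimality. Thus $K^{(n-1)}=\langle\omega\rangle$ is central of order $3$.

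Let $P=[\FF_2K,\omega]$. Then $P\neq0$, and $1+\omega+\omega^2$ annihilates $P$. So $P=[P,\omega]$ is a vector space over $\FF_4$, on which $\omega$ acts as a scalar of order $3$ and $K$ acts linearly. Put
\[
A_0=\End_{\FF_4}(P),\qquad A_{i+1}=[A_i,K^{(i)}]\quad(0\leq i<n).
\]
These are $K$-stable $\FF_4$-subspaces of $A_0$. We have $A_n=0$, since $\omega$ centralises $A_0$. Coprime action gives $[A_0,K^{(i)},K^{(i)}]=[A_0,K^{(i)}]$, from which it follows by induction that
\begin{equation}\label{e:Ai}
A_{i+1}=[A_0,K^{(i)}].
\end{equation}

\begin{Lem}\label{l:transitive}
Let $0\leq i<n$ and $0\neq p\in P$. Then $A_ip=P$.
\end{Lem}

\begin{proof}
This is clear for $i=0$. Let $i\geq1$ and set $J=K^{(i-1)}$, so that $\omega\in J'$. Suppose that the $\FF_4$-subspace $A_ip$ is proper. Choose a non-zero linear form $\ell\colon P\to\FF_4$ vanishing on it, and define $\sigma\in A_0$ by $\sigma(v)=\ell(v)p$. Then $\tr(\varphi\sigma)=\ell(\varphi(p))=0$ for all $\varphi\in A_i$. By \eqref{e:Ai}, for all $j\in J$ and $\varphi\in A_0$ we have
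\[
0=\tr\bigl((j\varphi j^{-1}-\varphi)\sigma\bigr)=\tr\bigl(\varphi(j^{-1}\sigma j-\sigma)\bigr).
\]
The trace form on $A_0$ is non-degenerate, so $J$ commutes with $\sigma$. Hence $J$ stabilises the line $\sigma(P)=\FF_4p$, and $J'$ fixes $p$. This is impossible, since $\omega\in J'$ acts as a non-trivial scalar.
\end{proof}

\begin{Prop}\label{p:single}
Let $G_n=G(P,A_0,K)$. For $i\geq0$, the group $G_n^{(i)}$ is an $M$-group if and only if $i\neq n$.
\end{Prop}

\begin{proof}
Let $S$ be a subgroup of $A_0\rtimes K$ containing $\omega$. Then $(B\rtimes S)'$ contains $B'=EC$ and $[P,\omega]=P$, so it equals $B\rtimes S'$. Since $(A_i\rtimes K^{(i)})'=A_{i+1}\rtimes K^{(i+1)}$, and $\omega\in K^{(i)}$ for $i<n$, induction gives
\[
G_n^{(i)}=G(P,A_i,K^{(i)})\qquad(0\leq i\leq n).
\]
For $i<n$ this is an $M$-group, by Lemma \ref{l:transitive} and Theorem \ref{t:criterion}. For $i=n$ it is not, by the same theorem, because $A_n=0$.

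Finally $G_n^{(n)}=B$, so $G_n^{(n+1)}=EC$ is an $M$-group by Lemma \ref{l:B}. All later terms lie in the $2$-group $E$, and so are $M$-groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:derived}]
Take $G=\prod_{n\in I}G_n$. This is a $\{2,3,7\}$-group, since $d=3$ in every factor. We have $G^{(i)}=\prod_{n\in I}G_n^{(i)}$, and a direct product is an $M$-group if and only if all its factors are. The result follows from Proposition \ref{p:single}.
\end{proof}

\section{Proof of Theorem \ref{t:residual}}\label{s:residual}

\begin{proof}[Proof of Theorem \ref{t:residual}]
Choose $K\in\A$ of odd order with $K\notin\F$, and put $L=K^{\F}\neq1$. Let $P=[\FF_2K,L]$. This is a non-zero $\FF_2K$-module, and $P=[P,L]$ by coprime action. Let $A=\{0,\id_P\}$. By Theorem \ref{t:criterion}, the group $G=G(P,A,K)$ is an $M$-group.

Set $N=G^{\F}$. The subgroup $BK$ has index $2$ in $G$, so $N\leq BK$. Residuals are preserved by surjective homomorphisms, so $N$ maps onto $L$ under $G\to K$. The image of $N$ in $BK/EC=P\rtimes K$ is normal, and therefore contains $[P,L]=P$.

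We now use Lemma \ref{l:B}(1). The image of $N$ in $BK/E$ contains $[C,P]=C$. Since $E$ is a $2$-group, $NE/N$ is a $2$-group, so the subgroup $C\leq NE$ of odd order lies in $N$. Then $E=[E,C]\leq N$ as well. We conclude that
\[
N=B\rtimes L=G(P,0,L),
\]
and this is not an $M$-group by Theorem \ref{t:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:words}]
In each case the subgroup is the residual for a formation containing the group of order $2$. It remains to find a group of odd order in $\A$ outside that formation.

For (1), free groups are residually finite $3$-groups \cite[6.1.9]{Robinson}, so some $3$-group does not satisfy the law $w=1$. For (2), take an iterated regular wreath product of $n+1$ cyclic groups of distinct odd prime orders. It has abelian Sylow subgroups and Fitting height $n+1$. For (3), take the group of order $3$.
\end{proof}

\section{Example: two small members of the family}\label{s:example}

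Take $d=3$ and $A=\{0,\id_P\}$.

If $K=1$ and $|P|=2$, then there is a single edge, and $B=X$ is an extension of an extraspecial group of order $2^7$ by a dihedral group of order $14$. The $M$-group $G(P,A,1)$ has order $2^9\cdot7$, and contains $B$ as a subgroup of index $2$ which is not an $M$-group. This is essentially the example of \cite{Dade73} and \cite{vdW}. Its derived subgroup is $EC$, which is an $M$-group by Lemma \ref{l:B}(3).

Now let $P=\FF_4$ and $K=\FF_4^\times$. Then $\Gamma$ is the alternating group of degree $4$, acting on the six edges of a tetrahedron. We have $|E|=2^{38}$ and $|C|=7^6$, so $G=G(P,A,K)$ is an $M$-group of order
\[
2^{41}\cdot3\cdot7^6 .
\]
Since $B'=EC$, $[P,K]=P$ and $G/B$ is cyclic of order $6$, we have $G'=B$. For each non-trivial $\lambda\in\Irr(Z)$, the set $\Omega_\lambda$ consists of four edges. The proof of Proposition \ref{p:onlyif}, applied to $B=G(P,0,1)$, therefore gives an irreducible character of $G'$ of degree $8^4$ which is not monomial.

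\end{document}
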